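\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\CR}{cr}

\title{Shorter proofs for part of Kainen's conjectures\\ on surface crossing numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kainen conjectured that Euler's formula determines the crossing numbers of
$K_n$ and $K_{m,n}$ in certain surfaces whose genus is near that of the graph.
Sun proved this in 2024, with the exceptions $K_9$, $K_{3,5}$, and $K_{5,5}$.
We give a shorter proof of his theorem for all complete bipartite graphs, and a
new proof for the complete graphs of order divisible by $3$, in which a greedy
argument replaces the families of current graphs. The simplification is partial:
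we do not reprove the theorem for $K_n$ when $n\equiv1,2,8,10,11\pmod{12}$.
\end{abstract}

\section{Introduction}

The \emph{surface crossing number} $\CR_g(G)$ is the least number of crossings
in a drawing of the graph $G$ in the orientable surface $S_g$ of genus $g$.
Rounding the genus formulas for $K_n$ and $K_{m,n}$ down instead of up gives
\[
h(n)=\left\lfloor\frac{(n-3)(n-4)}{12}\right\rfloor,\qquad
h(m,n)=\left\lfloor\frac{(m-2)(n-2)}{4}\right\rfloor .
\]
Kainen \cite{Kainen} conjectured that in these genera a lower bound from Euler's
formula is attained. Sun \cite{Sun} settled the question as follows.

\begin{theorem}[Sun]\label{thm-kn}
For $n\ge3$ and $n\ne9$,
\[\CR_{h(n)}(K_n)=\frac{(n-3)(n-4)}2\bmod 6.\]
Moreover, $\CR_2(K_9)=4$.
\end{theorem}

\begin{theorem}[Sun]\label{thm-kmn}
For $m,n\ge3$ and $(m,n)\ne(3,5),(5,3),(5,5)$,
\[\CR_{h(m,n)}(K_{m,n})=(m-2)(n-2)\bmod4.\]
Moreover, $\CR_0(K_{3,5})=4$ and $\CR_2(K_{5,5})=2$.
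\end{theorem}

We prove Theorem~\ref{thm-kmn} in full, and Theorem~\ref{thm-kn} when $3$
divides $n$. \textbf{This falls short of a new proof of all of
Theorem~\ref{thm-kn}.} The residues $4,5,7$ modulo $12$ follow from classical
embeddings, but for the residues $1,2,8,10,11$ we have nothing simpler than
Sun's constructions. No result of \cite{Sun} is used in our proofs.

\section{Euler's formula and the lower bound}

We follow the terminology of \cite{MT}. A simple graph on $v\ge3$ vertices
embedded in $S_g$ has at most $3(v-2+2g)$ edges, and at most $2(v-2+2g)$ if it
is bipartite. Equality holds precisely for triangular and quadrangular
embeddings, respectively. Removing an edge at every crossing of a drawing
therefore gives:

\begin{proposition}[Kainen \cite{Kainen}]
For all $g\ge0$ and $m,n\ge3$,
\[
\CR_g(K_n)\ge\tfrac12(n-3)(n-4)-6g,\qquad
\CR_g(K_{m,n})\ge(m-2)(n-2)-4g .
\]
\end{proposition}

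A drawing that attains this bound is a \emph{Kainen drawing}. A Kainen drawing
of $K_n$ with at most five crossings lies in $S_{h(n)}$, and one of $K_{m,n}$
with at most three crossings lies in $S_{h(m,n)}$. Finding such a drawing thus
proves the corresponding formula. In particular, it suffices to find a
triangular or quadrangular embedding that lacks this few edges, and to restore
them with one crossing apiece.

We specify triangular embeddings by listing oriented triangles. The \emph{link}
of a vertex $v$ has an arc $u\to w$ for each listed triangle $[v,u,w]$. A list
of triangles of a connected graph is the face set of an orientable embedding
exactly when the link of every vertex is one directed cycle through all of its
neighbors.

\section{Related work}

We use the following published results, all of which are also used in
\cite{Sun}.
\begin{itemize}
\item $K_n$ has an orientable triangular embedding for $n\equiv0,3,4,7\pmod{12}$,
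$n\ge3$ \cite{RingelBook}.
\item $K_{m,n}$ has an orientable quadrangular embedding when $m,n\ge2$ and $4$
divides $(m-2)(n-2)$ \cite{Ringel65}.
\item $K_{5,5}$ minus an edge has a quadrangular embedding in $S_2$ \cite{MPP}.
\item $\CR_2(K_9)=4$ \cite{Riskin} and $\CR_0(K_{3,5})=4$ \cite{Kleitman}.
\end{itemize}
Two more, due to Rosa and to Jungerman and Ringel, are stated in the proof of
Lemma~\ref{lem-octa}.

For $n\equiv6,9\pmod{12}$, Sun \cite{Sun} uses two families of index $3$ current
graphs and treats $K_{18}$ and $K_{21}$ separately. He later gave a second proof
for $n\equiv6\pmod{12}$ by adding handles to embeddings of octahedral graphs,
which he obtained from two further families of current graphs \cite{SunMatching}.
We borrow that handle operation, but obtain the embeddings from
Lemma~\ref{lem-layers}. The same lemma, with a configuration on six vertices,
settles $n\equiv9\pmod{12}$.

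Lemma~\ref{lem-layers} can be read as producing an index $2$ current graph whose
rotations need not be specified in advance. Choosing rotations so as to preserve
a single circuit is a familiar idea from the theory of maximum genus
\cite{Xuong}. Grannell and Schroeder \cite{GS} have used arbitrary systems of
difference triples to build nonorientable triangular embeddings.

For $K_{m,n}$ we keep Sun's tools, namely Bouchet's diamond sum \cite{Bouchet}
and the vertex doubling of Richter and \v{S}ir\'a\v{n} \cite{RS}. We shorten the
way they are combined, and replace the face-by-face analysis of $K_{5,5}$ with
four linear equations.

\section{Kainen drawings of $K_n$}

\subsection{Embeddings with two layers}

\begin{lemma}\label{lem-layers}
Let $(e_1,\dots,e_\ell)$ be a cyclic sequence of distinct elements of a finite
abelian group $\Gamma$. Suppose that the differences $e_{i+1}-e_i$ are distinct
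and form a disjoint union $D\cup(-D)$, where $D$ is partitioned into triples of
sum $0$ and singletons of order $3$. Let $G$ have vertices $u^+,u^-$ and edges
\[
u^+(u+d)^+,\quad u^-(u+d)^-,\quad u^+(u+e_i)^-
\qquad(u\in\Gamma,\ d\in D,\ 1\le i\le\ell).
\]
If $G$ is connected, it has an orientable triangular embedding that includes the
following faces, for every $u\in\Gamma$ and every step $(e,e')=(e_i,e_{i+1})$:
\begin{align}
&[u^+,(u+e)^-,(u+e')^-] &&\text{if }e'-e\in D,\label{eq-R}\\
&[u^+,(u+e)^-,(u+e-e')^+] &&\text{if }e-e'\in D,\label{eq-L}\\
&[u^+,(u+d)^+,(u-d)^+],\ \ [u^-,(u-d)^-,(u+d)^-]
 &&\text{if $\{d\}$ is a singleton.}\label{eq-S}
\end{align}
\end{lemma}

\begin{proof}
Our list of faces will be invariant under translation, so only the links of
$0^+$ and $0^-$ need attention. Begin with the faces \eqref{eq-R} and
\eqref{eq-L}. A step $(e,e')$ contributes these arcs:
\[
\begin{array}{c|c|c}
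 &\text{link of }0^+&\text{link of }0^-\\\hline
e'-e=d\in D& e^-\to(e')^- & (-e')^+\to(-d)^-,\ \ d^-\to(-e)^+\\
e-e'=d\in D& e^-\to d^+,\ \ (-d)^+\to(e')^- & (-e')^+\to(-e)^+
\end{array}
\]
Add temporary arcs $d^+\to(-d)^+$ to the first link and $(-d)^-\to d^-$ to the
second, for all $d\in D$. Each link is now a single cycle through all neighbors,
the first following the sequence forward and the second backward. For singletons,
the faces \eqref{eq-S} supply exactly the temporary arcs.

Process the triples one at a time in the layer $+$, omitting superscripts. Name
the elements of a triple so that $a\to-a$, $b\to-b$, $c\to-c$ occur in this
cyclic order in the current link. Removing these arcs leaves three paths, from
$-a$ to $b$, from $-b$ to $c$, and from $-c$ to $a$. Add all translates of the
triangle $[0,a,-b]$. Since $a+b+c=0$, they contribute the arcs $a\to-b$,
$b\to-c$, $c\to-a$, which join the three paths into one cycle again.

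Doing the same in the layer $-$ with the triples of $-D$ removes the remaining
temporary arcs.
\end{proof}

Both of our applications start from a sequence of Friedlander, Gordon, and
Miller \cite{FGM}. For $p\ge1$, let $z_1,\dots,z_p$ be the zigzag ordering
$1,p,2,p-1,\dots$ of $\{1,\dots,p\}$, and put
\[
Z_{2p+1}=(z_1,\dots,z_p,\ z_p+p,\dots,z_1+p).
\]
The differences in the first half have absolute values $p-1,\dots,1$, those in
the second half are their negatives, and the other two are $p$ and $-p$. Hence
every nonzero element of $\Z_{2p+1}$ occurs once as a term and once as a
difference of this cyclic sequence.

\subsection{The constructions}

We first embed a complete multipartite graph with some prescribed faces.

\begin{lemma}\label{lem-parts}
Let $q\ge3$ be odd. The complete $q$-partite graph with parts
$\{a_j^i,b_j^i:j\in\Z_3\}$, $i\in\Z_q$, has an orientable triangular embedding
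in which the arcs
\begin{equation}\label{eq-sides}
a_j^i\to a_{j+1}^{i+\lambda_j},\qquad b_{j+1}^i\to b_j^{i+\mu_j}
\qquad(i\in\Z_q,\ j\in\Z_3)
\end{equation}
bound $2q$ disjoint faces, for some constants $\lambda_j,\mu_j$ such that each
$\lambda_j+\mu_j$ generates $\Z_q$.
\end{lemma}

\begin{proof}
Let $\Gamma=\Z_3\times\Z_q$ and write $Z_q=(r_1,\dots,r_{q-1})$. Consider the
steps
\[
(x,r_k)\mapsto(-x,r_{k+1})\quad(k<q-1),\qquad (x,r_{q-1})\mapsto(1-x,r_1).
\]
As $q-1$ is even, one round takes $(x,r_1)$ to $(x+1,r_1)$. So the steps form one
cyclic sequence through $\Z_3\times(\Z_q\setminus\{0\})$. The first coordinate of
a difference is $x$ or $x+1$, so the differences also run once through this set.
The graph of Lemma~\ref{lem-layers} is therefore complete $q$-partite, with parts
of size $6$ determined by the second coordinate.

Suppose $q=2p+1\ge5$, and let $\alpha,\beta,\gamma$ be the last three terms of
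$Z_q$. Choose a set $P$ containing one element of each pair $\pm d$ in
$\Z_q\setminus\{0\}$. Since $\beta-\alpha\ne\gamma-\beta$, we can require
$\alpha-\beta,\gamma-\beta\in P$. Let $D$ be the union of Bose's triples
\cite{Bose}
\[
\{(1,d),\,(-1,d),\,(0,-2d)\},\qquad d\in P.
\]
By \eqref{eq-R} and \eqref{eq-L}, the steps $(1,\beta)\mapsto(-1,\gamma)$ and
$(1,\alpha)\mapsto(-1,\beta)$ give the faces
\[
[(0,i)^+,(1,i+\beta)^-,(-1,i+\gamma)^-],\qquad
[(-1,i)^+,(0,i+\alpha)^-,(1,i+\alpha-\beta)^+]
\]
for $i\in\Z_q$, and these partition the vertex set. Call their vertices
$a_0,a_1,a_2$ and $b_1,b_0,b_2$, in the order written, with the second coordinate
as superscript. The sums $\lambda_j+\mu_j$ are then
\[
\alpha+\beta,\qquad \gamma-\alpha,\qquad -\beta-\gamma .
\]
For $q\ge7$ we have $(\alpha,\beta,\gamma)=(p+2,2p,p+1)$, and the sums are
$p+1,-1,-p$. For $q=5$ we have $(\alpha,\beta,\gamma)=(2,4,3)$, and the sums are
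$1,1,3$. All of these are generators.

If $q=3$, let $D$ consist of the singletons $(1,1)$, $(1,-1)$, $(0,1)$. The steps
$(1,1)\mapsto(-1,2)$ and $(-1,1)\mapsto(1,2)$ give the faces
\[
[(0,i)^+,(1,i+1)^-,(-1,i+2)^-],\qquad[(1,i)^+,(0,i+1)^-,(-1,i+2)^+].
\]
Naming their vertices in the same way gives $\lambda_j=\mu_j=1$.
\end{proof}

\begin{lemma}\label{lem-9}
For $n\equiv9\pmod{12}$, $n\ge21$, there is a Kainen drawing of $K_n$ with three
crossings.
\end{lemma}

\begin{proof}
Write $n=6q+3$. Take the embedding of Lemma~\ref{lem-parts}, remove its $2q$
prescribed faces, and introduce new vertices $x_0,x_1,x_2$. For each $j\in\Z_3$,
add the following faces, where superscripts are omitted within a part:
\begin{enumerate}
\item $[x_j,u,v]$ for each arc $u\to v$ of \eqref{eq-sides} with this value of $j$;
\item in every part, $[x_j,u,v]$ for each arc $u\to v$ of the two paths
\[
b_j\to b_{j-1}\to a_{j-1}\to a_j,\qquad a_{j+1}\to b_{j+1};
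\]
\item in every part, $[a_{j+1},a_j,b_{j+2}]$ and $[b_j,b_{j+1},a_{j+2}]$.
\end{enumerate}
Each old vertex has lost one arc $u\to w$ from its link. At $a_0$ and at $b_0$,
the new faces replace it with the respective paths
\begin{align*}
&u,\ x_0,\ a_2,\ b_1,\ b_2,\ a_1,\ x_1,\ b_0,\ x_2,\ w,\\
&u,\ x_2,\ a_0,\ x_1,\ b_1,\ a_2,\ a_1,\ b_2,\ x_0,\ w.
\end{align*}
Shifting subscripts gives the paths at the other old vertices. Thus each of these
links is a cycle through all the other $n-1$ vertices.

The link of $x_j$, followed from $b_j^i$, traverses the first path in part $i$,
then the second path in part $i+\lambda_j$, and arrives at
$b_j^{i+\lambda_j+\mu_j}$. Since $\lambda_j+\mu_j$ generates $\Z_q$, it is one
cycle through all $6q$ old vertices.

We now have a triangular embedding that lacks only the three edges
$x_{j-1}x_{j+1}$. Fix one part. Its edge $a_jb_j$ separates the faces
$[x_{j-1},a_j,b_j]$ and $[x_{j+1},b_j,a_j]$, so we draw $x_{j-1}x_{j+1}$ across
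it. The six faces involved are distinct, so there are exactly three crossings.
\end{proof}

For the other residue we begin with an octahedral graph.

\begin{lemma}\label{lem-octa}
Let $s\ge1$ and $q=2s+1$. The complete graph on $\{u^+,u^-:u\in\Z_{3q}\}$ minus
the edges $u^+u^-$ has an orientable triangular embedding in which, for every $u$,
\begin{enumerate}
\item[(a)] $[u^+,(u+q)^+,(u-q)^+]$ and $[u^-,(u-q)^-,(u+q)^-]$ are faces, and
\item[(b)] the two faces on the edge $f_u=u^+(u-q)^-$ have third vertices
$(u-s)^+$ and $(u-s)^-$.
\end{enumerate}
\end{lemma}

\begin{proof}
Rosa \cite{Rosa} proved that for $s\ge2$, one of the sets
\[
\{1,\dots,3s+1\}\setminus\{q\},\qquad\{1,\dots,3s,3s+2\}\setminus\{q\}
\]
can be partitioned into triples $\{i,c_i,i+c_i\}$, $1\le i\le s$. Note that
$3s+2=-(3s+1)$ in $\Z_{3q}$. We may therefore apply Lemma~\ref{lem-layers} to
$Z_{3q}$, with $D$ made up of the triples $\{i,c_i,-i-c_i\}$ and the singleton
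$\{q\}$. Then (a) is \eqref{eq-S}.

The smallest $c_i$ is $s+1$, so $s,s+1\in D$. The second half of $Z_{3q}$
contains the consecutive terms $5s+2$, $4s+2=-q$, $5s+3=-s$. By \eqref{eq-L} and
\eqref{eq-R}, these two steps give the faces $[(u-s)^+,(u-q)^-,u^+]$ and
$[u^+,(u-q)^-,(u-s)^-]$, proving (b).

For $s=1$, use Jungerman and Ringel's triangular embedding on the vertex set
$\Z_{18}$ \cite{JR}, in the form given in \cite{SunMatching}. The link of $i$ is
obtained by adding $i$ to
\[
(6,12,2,5,4,15,13,17,7,3,16,10,11,14,1,8)
\]
and reversing the result if $i$ is odd. With $u^+=2u$ and $u^-=2u+9$, the entries
$6,12$ give (a) and the entries $7,3,16$ give (b).
\end{proof}

\begin{lemma}\label{lem-6}
For $n\equiv6\pmod{12}$, there is a Kainen drawing of $K_n$ with three crossings.
\end{lemma}

\begin{proof}
For $n=6$, draw both diagonals in each square face of a triangular prism. For
$n=12s+6$ with $s\ge1$, we add the handles of \cite{SunMatching} to the embedding
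of Lemma~\ref{lem-octa}. The faces described in (b) are distinct for distinct $u$.

For each $u=1,\dots,s$, replace the two faces in (a) with a tube made of the six
triangles
\[
[(v-q)^+,v^+,(v-q)^-],\quad[v^-,(v-q)^-,v^+]\qquad(v\equiv u\bmod q).
\]
For each of these three $v$, the tube supplies the missing edge $v^+v^-$ and a
second copy of $f_v$. Delete the old copy of $f_v$ and insert the other diagonal
$(v-s)^+(v-s)^-$ of the resulting quadrilateral.

The embedding is still triangular, and it now contains $v^+v^-$ for
$v\equiv1-s,\dots,s\pmod q$. Only the three edges with $v\equiv-s$ are missing.
By (b), they can be drawn across $f_0$, $f_q$, $f_{2q}$, whose faces were not
changed.
\end{proof}

Lemmas~\ref{lem-9} and~\ref{lem-6}, with the triangular embeddings for
$n\equiv0,3\pmod{12}$ and Riskin's result on $K_9$, prove Theorem~\ref{thm-kn}
whenever $3$ divides $n$.

\section{Kainen drawings of $K_{m,n}$}

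The graph $K_{m,n}$ has $m$ \emph{left} vertices and $n$ \emph{right} vertices.
Our convention is that in a face $[x,u,y,v]$, the vertex $y$ follows $x$ in the
rotation at $u$, and $x$ follows $y$ in the rotation at $v$.

\subsection{The exception $K_{5,5}$}

\begin{theorem}\label{thm-55}
$\CR_2(K_{5,5})=2$.
\end{theorem}

\begin{proof}
Call the left vertices $a,\dots,e$ and the right vertices $0,\dots,4$. For the
upper bound we argue as in \cite{Sun}. In a quadrangular embedding of
$K_{5,5}-a0$, let $b$ be a left vertex sharing a face with $a$. Two consecutive
faces of the five around $b$ contain $0$, so $a0$ can be drawn around $b$ with at
most two crossings.

Kainen's bound is $1$, so suppose that a drawing has exactly one crossing. It
involves two disjoint edges, say $a0$ and $b1$, since otherwise it could be
removed. Deleting $a0$ leaves a quadrangular embedding. We may name the vertices
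and orient the surface so that $[e,0,b,1]$ is a face, the rotation at $0$ is
$(e,b,c,d)$, and the rotation at $1$ contains $a,b,e$ consecutively.

Let $R_1,\dots,R_4$ be the rotations at $1,\dots,4$, viewed as directed cycles,
and let $R_0=(e,a,b,c,d)$. Each face pairs an arc of one right rotation with its
reverse in another. So if $w$ is an antisymmetric weight on pairs of left
vertices, and $w(R)$ is the total weight of the arcs of $R$, then
\begin{equation}\label{eq-flow}
w(R_0)+\dots+w(R_4)=w(e,a)+w(a,b)+w(b,e).
\end{equation}
Identify $e,a,b$ with the complex cube roots of unity $1,\omega,\omega^2$. We use
four weights, defined as follows for $x\in\{e,a,b\}$ and equal to zero on
unmentioned pairs:
\[
w_1(x,\omega x)=1,\quad w_2(c,d)=1,\quad
w_3(c,x)=w_3(d,x)=\frac{x}{\omega-\omega^2},\quad w_4(c,x)=-w_4(d,x)=x.
\]
Each of the $24$ cyclic orders has one of the two forms below, with
$\mu\in\{e,a,b\}$ and $\varepsilon=\pm1$, either as written ($\delta=1$) or with
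$c$ and $d$ exchanged ($\delta=-1$).
\[
\begin{array}{cc|cccc}
 & &w_1&w_2&w_3&w_4\\\hline
\text{type I}&(\mu\omega^{-\varepsilon},\mu,\mu\omega^{\varepsilon},c,d)
 &2\varepsilon&\delta&-\varepsilon\mu&\delta\mu\\
\text{type II}&(\mu\omega^{\varepsilon},\mu\omega^{-\varepsilon},c,\mu,d)
 &\varepsilon&0&\varepsilon\mu&3\delta\mu
\end{array}
\]
The cycles $R_0$ and $R_1$ have type I, with parameters
$(\mu,\varepsilon,\delta)=(\omega,1,1)$ and $(\omega^2,1,\delta_1)$.

By \eqref{eq-flow} for $w_2$, an even number of $R_2,R_3,R_4$ have type I. If
none does, then $\delta_1=-1$, and $w_4$ gives $\omega-\omega^2\in3\Z[\omega]$,
which is false. So let $R_2,R_3$ have type I and $R_4$ type II. By $w_1$ we may
take $(\varepsilon_2,\varepsilon_3,\varepsilon_4)=(1,-1,-1)$. The other three
equations become
\[
\delta_1+\delta_2+\delta_3=-1,\qquad \mu_2+\mu_4=1+\mu_3,\qquad
\omega+\delta_1\omega^2+\delta_2\mu_2+\delta_3\mu_3=-3\delta_4\mu_4 .
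\]
The middle one says that $\{\mu_2,\mu_4\}=\{1,\mu_3\}$ as multisets.

If $\delta_1=1$, then $\delta_2=\delta_3=-1$ and $|1+\mu_2+\mu_3|=3$, so
$\mu_2=\mu_3=\mu_4=1$. Thus $R_2$ contains $b,e,a$ consecutively, $R_3$ contains
$a,e,b$, and in $R_4$ the neighbors of $e$ are $c$ and $d$. The arc $eb$ at $0$
is already paired with an arc at $1$. Hence both faces on the edge $e2$ contain
$3$, which is impossible since $e$ has degree $5$.

If $\delta_1=-1$, then $\delta_3=-\delta_2$ and
$|\omega-\omega^2+\delta_2(\mu_2-\mu_3)|=3$. So $\mu_2\ne\mu_3$, which forces
$\mu_2=1$ and $\mu_3=\mu_4\in\{\omega,\omega^2\}$. The last equation now
determines the signs, and $R_2,R_3,R_4$ are either
\[
(b,e,a,d,c),\ (b,a,e,c,d),\ (e,b,d,a,c)\quad\text{or}\quad
(b,e,a,c,d),\ (e,b,a,d,c),\ (a,e,c,b,d).
\]
None of these contains the arc $ed$, so the arc $de$ at $0$ is paired with an arc
at $1$. Hence both faces on the edge $e0$ contain $1$, which is again impossible.
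\end{proof}

\subsection{Diamond sums}

As in \cite{Sun}, a \emph{slacker} is a vertex none of whose edges is crossed.
Suppose that drawings of $K_{m,n_1}$ and $K_{m,n_2}$ each have a right slacker.
From each surface, cut out a thin disk that contains the slacker and its edges,
has the $m$ left vertices on its boundary, and otherwise avoids the drawing. Glue
the two boundaries so that left vertices meet left vertices. The result is a
drawing of $K_{m,n_1+n_2-2}$, the \emph{diamond sum}.

The genus, the number of crossings, and the quantity $(m-2)(n-2)$ are all
additive under this operation. A diamond sum of Kainen drawings is therefore a
Kainen drawing. The same holds with left and right exchanged.

\subsection{The constructions}

\begin{lemma}\label{lem-seeds}
There are Kainen drawings of
\begin{enumerate}
\item[(a)] $K_{m,3}$, for $m\ge3$ and $m\ne5$, with at most three crossings and
a right slacker;
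\item[(b)] $K_{5,7}$, with three crossings and a right slacker;
\item[(c)] $K_{5,9}$, with one crossing.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We double vertices as in \cite{RS}. Let $t=(m-2)\bmod4$, and take a
quadrangular embedding of $K_{m-t,3}$ with right vertices $1,2,3$. Since $m\ne5$,
it has at least $t$ left vertices. For $t$ of these vertices $x$, place a new
vertex next to $x$, between the edges $x1$ and $x2$, and draw its edges alongside
those of $x$. Its edge to $3$ crosses $x2$. There are no other crossings, so $1$
is a slacker.

(b) In the embedding of $K_{5,6}$ in Appendix~\ref{app}, place a new right vertex
in the face $[b,1,d,3]$ and join it to $b$ and $d$. Join it to $a$, $c$, $e$
across the edges $b1$, $d1$, $b3$, through the faces $[a,1,b,4]$, $[d,1,c,2]$,
$[e,2,b,3]$, respectively. Vertex $2$ is a slacker.

(c) In the embedding of $K_{5,9}-a0$ in Appendix~\ref{app}, draw $a0$ across the
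edge $b1$, which separates the faces $[e,0,b,1]$ and $[a,1,b,3]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-kmn}]
The exceptional values are given by \cite{Kleitman} and Theorem~\ref{thm-55}. If
$4$ divides $(m-2)(n-2)$, there is a quadrangular embedding, which we denote by
$Q_{m,n}$. Up to exchanging $m$ and $n$, three cases remain.
\begin{itemize}
\item Either $4$ divides $m$ and $n$ is odd, or $n\equiv3\pmod4$ and $m\ne5$.
Take the diamond sum of drawing (a) with $Q_{m,n-1}$.
\item $m=5$ and $n\equiv3\pmod4$, with $n\ge7$. Take the diamond sum of drawing
(b) with $Q_{5,n-5}$.
\item $m\equiv n\equiv1\pmod4$, with $n\ge9$. Take the diamond sum of drawing (c)
with $Q_{5,n-7}$ at right vertices, and then with $Q_{m-3,n}$ at left vertices.
The slackers exist because one crossing involves only two vertices on each side.
\end{itemize}
Each result is a Kainen drawing of $K_{m,n}$ with at most three crossings.
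\end{proof}

\section{Conclusion}

Lemma~\ref{lem-layers} removes the need to trace circuits when $3$ divides $n$.
Our two ways of completing its embeddings depend on a subgroup of order $3$, and
we have not found comparably short completions for
$n\equiv1,2,8,10,11\pmod{12}$. Can the configuration in Lemma~\ref{lem-9} be
replaced by ones that add other numbers of vertices?

\begin{thebibliography}{99}

\bibitem{Bose} R.~C. Bose. On the construction of balanced incomplete block
designs. \emph{Ann. Eugenics} 9 (1939), 353--399.

\bibitem{Bouchet} A.~Bouchet. Orientable and nonorientable genus of the complete
bipartite graph. \emph{J. Combin. Theory Ser. B} 24 (1978), 24--33.

\bibitem{FGM} R.~J. Friedlander, B.~Gordon, and M.~D. Miller. On a group
sequencing problem of Ringel. \emph{Congr. Numer.} 21 (1978), 307--321.

\bibitem{GS} M.~J. Grannell and J.~Z. Schroeder. Biembeddings of 2-rotational
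Steiner triple systems. \emph{Electron. J. Combin.} 22(2) (2015), P2.23.

\bibitem{JR} M.~Jungerman and G.~Ringel. The genus of the $n$-octahedron: regular
cases. \emph{J. Graph Theory} 2 (1978), 69--75.

\bibitem{Kainen} P.~C. Kainen. A lower bound for crossing numbers of graphs with
applications to $K_n$, $K_{p,q}$, and $Q(d)$. \emph{J. Combin. Theory Ser. B} 12
(1972), 287--298.

\bibitem{Kleitman} D.~J. Kleitman. The crossing number of $K_{5,n}$.
\emph{J. Combin. Theory} 9 (1970), 315--323.

\bibitem{MPP} B.~Mohar, T.~D. Parsons, and T.~Pisanski. The genus of nearly
complete bipartite graphs. \emph{Ars Combin.} 20-B (1985), 173--183.

\bibitem{MT} B.~Mohar and C.~Thomassen. \emph{Graphs on Surfaces}. Johns Hopkins
University Press, 2001.

\bibitem{RS} R.~B. Richter and J.~\v{S}ir\'a\v{n}. The crossing number of
$K_{3,n}$ in a surface. \emph{J. Graph Theory} 21 (1996), 51--54.

\bibitem{Ringel65} G.~Ringel. Das Geschlecht des vollst\"andigen paaren Graphen.
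\emph{Abh. Math. Sem. Univ. Hamburg} 28 (1965), 139--150.

\bibitem{RingelBook} G.~Ringel. \emph{Map Color Theorem}. Springer, 1974.

\bibitem{Riskin} A.~Riskin. The genus 2 crossing number of $K_9$.
\emph{Discrete Math.} 145 (1995), 211--227.

\bibitem{Rosa} A.~Rosa. A note on cyclic Steiner triple systems (in Slovak).
\emph{Mat.-Fyz. \v{C}asopis} 16 (1966), 285--290.

\bibitem{Sun} T.~Sun. On Kainen's conjectures on surface crossing numbers.
arXiv:2405.06118, 2024.

\bibitem{SunMatching} T.~Sun. Genus embeddings of complete graphs minus a
matching. arXiv:2412.16606, 2024.

\bibitem{Xuong} N.~H. Xuong. How to determine the maximum genus of a graph.
\emph{J. Combin. Theory Ser. B} 26 (1979), 217--225.

\end{thebibliography}

\appendix
\section{Two small rotation systems}\label{app}

Each rotation system below is followed by its faces, with $[x,u,y,v]$ abbreviated
to $xuyv$. The first is a quadrangular embedding of $K_{5,6}$.
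\[
\begin{array}{ll@{\qquad}ll@{\qquad}ll}
a.&1\,5\,3\,6\,2\,4&1.&a\,b\,d\,c\,e&4.&b\,a\,d\,c\,e\\
b.&1\,4\,6\,5\,2\,3&2.&b\,c\,d\,a\,e&5.&c\,b\,d\,a\,e\\
c.&1\,2\,5\,4\,6\,3&3.&c\,a\,d\,b\,e&6.&a\,c\,d\,b\,e\\
d.&1\,3\,5\,6\,4\,2\\
e.&1\,3\,2\,6\,4\,5
\end{array}
\]
\[
\begin{array}{llllllll}
a1b4&b1d3&d1c2&c1e3&e1a5&b2c5&d2a4&a2e6\\
e2b3&c3a6&a3d5&d4c6&c4e5&e4b6&b5d6
\end{array}
\]
The second is a quadrangular embedding of $K_{5,9}-a0$.
\[
\begin{array}{ll@{\qquad}ll@{\qquad}ll}
a.&1\,6\,4\,7\,5\,8\,2\,3&0.&e\,b\,c\,d&5.&c\,a\,d\,b\,e\\
b.&0\,1\,3\,2\,5\,4\,6\,8\,7&1.&a\,b\,e\,c\,d&6.&b\,a\,d\,c\,e\\
c.&0\,7\,6\,8\,5\,3\,2\,1\,4&2.&a\,e\,b\,d\,c&7.&c\,b\,d\,a\,e\\
d.&0\,4\,5\,7\,8\,6\,1\,2\,3&3.&c\,e\,d\,b\,a&8.&a\,c\,d\,b\,e\\
e.&0\,3\,5\,2\,8\,6\,7\,4\,1&4.&a\,b\,d\,c\,e
\end{array}
\]
\[
\begin{array}{llllllll}
e0b1&b0c7&c0d4&d0e3&a1b3&e1c4&c1d2&d1a6\\
a2e8&e2b5&b2d3&c2a3&c3e5&a4b6&b4d5&e4a7\\
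c5a8&a5d7&d6c8&c6e7&e6b8&b7d8
\end{array}
\]

\end{document}
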